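\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{The complexity of periodicity for morphic words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The HD0L ultimate periodicity problem is coNP-complete. It can be solved in
polynomial time for primitive substitutions and for codings of non-erasing
substitutions.
\end{abstract}

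\section{Introduction.}

Let $A$ and $B$ be finite alphabets. We write $A^*$ for the monoid of finite
words over $A$, $\eps$ for the empty word and $|w|$ for the length of $w$.
An infinite word is {\it ultimately periodic} if it equals
$xu^\infty=xuuu\dots$ with $u\ne\eps$. The least possible values of $|u|$ and
$|x|$ are its {\it period} and {\it preperiod}.

A morphism is {\it non-erasing} if it maps no letter to $\eps$, and a
{\it coding} if it maps letters to letters. A morphism
$\varphi\colon A^*\to A^*$ is a {\it substitution}. It is {\it primitive} if
for some $k$ every $\varphi^k(b)$, $b\in A$, contains all letters. If
$\varphi(a)=av$, we put $\varphi^\infty(a)=av\varphi(v)\varphi^2(v)\dots$
A {\it system} is a triple $(\varphi,h,a)$, where $h\colon A^*\to B^*$ is a
morphism and the word
$$W=h(\varphi^\infty(a))$$
is infinite. Such words are called {\it morphic}. The {\it size} of the system
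is $n=|A|+\sum_{b\in A}(|\varphi(b)|+|h(b)|)$. The symbol $\poly$ stands for
a quantity bounded by a fixed polynomial in $n$.

The {\it HD0L ultimate periodicity problem} asks whether the word $W$ of a
given system is ultimately periodic.

Harju and Linna \cite{HL} and Pansiot \cite{Pa86} proved it decidable when $h$
is the identity, Honkala \cite{Ho} for automatic words, and Durand \cite{Du1}
for primitive $\varphi$. Decidability in general is due to Mitrofanov
\cite{Mi} and, independently, Durand \cite{Du2}. Neither paper estimates the
running time, and Durand notes that his method has high complexity. For
automatic words there are fast algorithms \cite{Le,MS,BMMR}. The authors of
\cite{BMMR} point out that none is known for morphic words or for general
numeration systems.

Here we determine the complexity of the problem.

\begin{theorem}\label{main}
The HD0L ultimate periodicity problem is coNP-complete. It is coNP-hard
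already for $B=\{0,1\}$ in each of the following cases:
\begin{enumerate}
\item both $\varphi$ and $h$ are non-erasing;
\item $h$ is a coding.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{fast}
The problem is solvable in polynomial time for systems in which
$|h(\varphi^k(b))|$ has a limit, finite or infinite, for every letter $b$.
In particular this is so if $\varphi$ is primitive, and also if $\varphi$ is
non-erasing and $h$ is a coding.
\end{theorem}

\begin{theorem}\label{bound}
If $W$ is ultimately periodic, then its period and its preperiod are at most
$2^{\poly}$.
\end{theorem}

Systems of size $O(m)$ generate $(0^{2^m}1)^\infty$ and $0^{2^m}1^\infty$, so
the exponential cannot be avoided. Every system can be converted into one with
$\varphi$ non-erasing and $h$ a coding \cite[Chapter 7]{AS}, and both
\cite{Mi} and \cite{Du2} begin with this step. Our theorems show that the
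conversion cannot be done in polynomial time unless
$\mathrm P=\mathrm{NP}$.

Sections \ref{s:red} and \ref{s:prim} prove Theorem \ref{bound} and compute a
candidate period. Section \ref{s:conp} tests the candidate in coNP. Section
\ref{s:hard} proves hardness, also for abstract numeration systems, and
Section \ref{s:fast} proves Theorem \ref{fast}. Section \ref{s:gen} extends
coNP-completeness to Durand's wider formulation of the problem, in which the
existence of the limit word is part of the question.

\section{Reduction to primitive substitutions.}\label{s:red}

Throughout, $d=|A|$, $D=d!$, $h_k=h\circ\varphi^k$ and
$X=\varphi^\infty(a)$. Thus $W=h_k(X)$ for all $k$. When $W$ is ultimately
periodic, we write $W=xu^\infty$ with $p=|u|$ minimal. A factor of $u^\infty$
of length at least $p$ occurs at only one position modulo $p$. Hence if all
powers of a word $y$ are factors of $u^\infty$, then $p$ divides $|y|$. By the
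Fine--Wilf theorem, a factor of length at least $2p$ has least period $p$.

A {\it straight-line program} (SLP) is a context-free grammar with one rule
for each nonterminal that generates a single word. The word $h_k(b)$ has an
SLP of size $O((k+1)n)$. For words given by SLPs one can, in polynomial time,
compute the length, build an SLP for the factor between two given positions,
test equality \cite{Pl}, and compute the least period \cite{GKPR,Li}.

The {\it graph} of $\varphi$ has vertex set $A$ and one edge $b\to c$ for each
occurrence of $c$ in $\varphi(b)$. The letters of $\varphi^k(b)$ correspond to
the walks of length $k$ from $b$. A {\it component} is a strongly connected
component that contains an edge. It is {\it simple} if it is a single cycle
and {\it branching} otherwise. If $q$ is the gcd of the lengths of its cycles,
it splits into $q$ {\it cyclic classes}, which walks visit in turn. The length
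of every simple cycle divides $D$. A letter $b$ is {\it visible} if
$h(b)\ne\eps$.

\begin{lemma}\label{growth}
Let a branching component have $q$ cyclic classes, let $c$ and $c'$ lie in the
same class, and let $h_m(c')\ne\eps$. Then $|h_k(c)|\ge2^j$ whenever $j\ge1$,
$k\ge3d^3j$ and $k\equiv m\pmod q$.
\end{lemma}

\begin{proof}
Some walk from $c'$ to a visible letter has length $m'<qd$ with
$m'\equiv m\pmod q$. The matrix that counts walks of length $q$ within the
class is primitive and is not $(1)$. By Wielandt's bound its $t$-th power is
positive for $t\ge d^2$, so all its entries are at least $2^j$ for
$t\ge2d^2j$. Take $t=(k-m')/q$.
\end{proof}

A word $y$ is {\it bounded} if the lengths $|\varphi^k(y)|$ are bounded, and
{\it growing} otherwise. It is {\it mortal} if some $\varphi^k(y)$ is empty;
then $\varphi^d(y)=\eps$.

\begin{lemma}\label{bounded}
A letter $b$ is growing if and only if some walk from $b$ meets a branching
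component or two different components. If $b$ is bounded, then for each letter
$c$ of $\varphi^d(b)$ the sequence $(\varphi^k(c))_{k\ge d}$ has a period at
most $d$. Hence $\varphi^{k+D}(b)=\varphi^k(b)$ for $k\ge2d$, and
$|\varphi^k(b)|\le n^{3d}$ for all $k$.
\end{lemma}

\begin{proof}
A walk of the stated kind yields arbitrarily many walks of equal length.
Suppose there is none. A walk of length $d$ meets a component, so $c$ is
mortal or lies in a simple component, say of length $q$. In the second case
$\varphi^q(c)=ycy'$ with $y,y'$ mortal, and $\varphi^{k+q}(c)=\varphi^k(c)$
for $k\ge d$.
\end{proof}

We discard the letters not reachable from $a$. We also delete from all images
the letters from which no visible letter is reachable; this changes no word
$h_k(b)$. After that, $h_k(y)\ne\eps$ for infinitely many $k$ unless $y$ is
mortal.

If $v$ is bounded, Lemma \ref{bounded} gives
$W=h_{2d}(a)\,(h_{2d}(v)\cdots h_{2d+D-1}(v))^\infty$. The answer is then
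``yes'' and Theorem \ref{bound} holds. So {\it in Sections \ref{s:red},
\ref{s:conp} and \ref{s:fast} we assume that $v$ is growing.}

A letter is {\it recurrent} if it occurs in $X$ infinitely often, that is, if
it is reachable from a letter of $v$ through a component. If $c$ is recurrent
and $W$ is ultimately periodic, then all $h_k(c)$ are factors of $u^\infty$.

\begin{definition}
For a growing letter $c$, let $\first(c)$ be the first growing letter of
$\varphi(c)$. If $c$ lies on a cycle of length $q$ of the map $\first$, then
$\varphi^q(c)=yc\dots$ with $y$ bounded. If $y$ is not mortal, we call it a
{\it left tail} at $c$. {\it Right tails} are defined symmetrically.
\end{definition}

A letter with a tail is recurrent. Indeed, it lies in a component, and all
letters except possibly $a$ are reachable from $v$. The letter $a$ has no left
tail. If it has a right tail, then it occurs in $\varphi^{q-1}(v)$.

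Call a component {\it terminal} if its letters are growing and no growing
letter outside it is reachable from it. Every growing letter reaches a
terminal component. A simple terminal component has a tail at each of its
letters, since otherwise that letter would be bounded.

The next statement is proved in Section \ref{s:prim}.

\begin{proposition}\label{prim}
Let $\sigma$ be a primitive substitution with growing letters on an alphabet
$\Sigma$, and let $g\colon\Sigma^*\to B^*$ be non-erasing. Suppose that
$|\Sigma|\le N$, where $N\ge2$, and that $|\sigma(b)|,|g(b)|\le2^N$ for all
$b$. If all words $g(\sigma^k(b))$ are factors of a word $u^\infty$ of period
$p=|u|$, then $\log p\le N^{O(1)}$.
\end{proposition}

The division into two cases below, and the passage to pairs of consecutive
growing letters, go back to Pansiot \cite{Pa84} and are used in
\cite{Mi,Du2}. We have to keep the new alphabet polynomially small.

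\begin{proposition}\label{cand}
One can compute in polynomial time a positive integer $P$, in binary, such
that $p$ divides $P$ whenever $W$ is ultimately periodic. If moreover there
are no tails, then $P=p$.
\end{proposition}

\begin{proof}
Suppose there is a tail, say $\varphi^q(c)=yc\dots$ For some $j$ with
$2d\le j<2d+q$ the word
$$Y=h_{j+q(D-1)}(y)\cdots h_{j+q}(y)\,h_j(y)$$
is nonempty. The word $h_{j+qDm}(c)$ begins with $Y^m$ for every $m$, so we
may take $P=|Y|$. This number is found by repeated squaring of the matrix of
$\varphi$ restricted to the bounded letters.

Now suppose there are no tails. Take a terminal component reachable from $v$.
It is branching. Let it have $q$ cyclic classes, and fix a class $C$ and a
letter $c_0\in C$. By Lemma \ref{growth} we can find $j$ with
$2d\le j\le\poly$ such that, for all $c\in C$, the words $h_{j+qk}(c)$,
$k\ge0$, are nonempty and grow exponentially. We will show that
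$p\le2^{\poly}$ if $W$ is ultimately periodic. Then
$|h_{j+qk}(c_0)|\ge2p$ for a known $k=\poly$, and we let $P$ be the least
period of this word.

A {\it gap} is a word standing between two consecutive growing letters in some
$\varphi^{qk}(c_0)$. For growing $c$, let $y_k(c)$ be the longest bounded
prefix of $\varphi^k(c)$. Then
$$y_k(c)=\prod_{i=0}^{k-1}\varphi^{k-1-i}\bigl(y_1(\first^i(c))\bigr).$$
Since there are no tails, $y_1(\first^i(c))$ is mortal for $i\ge d$. So at
most $2d$ factors of the product are nonempty. The same holds for suffixes.
A gap consists of such a suffix, an iterate of a bounded factor of some
$\varphi(b)$, and such a prefix. By Lemma \ref{bounded} there is
$L=2^{\poly}$ with $|h_k(y)|\le L$ for all gaps $y$ and all $k$. We may assume
that $p>L$.

Let gaps $y$ and $y'$ both occur between the letters $c$ and $c'$. Take
$k\equiv j\pmod D$ so large that $h_k(c)$ and $h_k(c')$ are longer than $p$.
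Both $h_k(cyc')$ and $h_k(cy'c')$ are factors of $u^\infty$. Hence $h_k(y)$
and $h_k(y')$ start at the same position modulo $p$ and end at the same
position modulo $p$. Being shorter than $p$, they are equal. By Lemma
\ref{bounded}, $h_j(y)=h_j(y')$.

Let $\theta$ be the substitution on $C$ obtained from $\varphi^q$ by deleting
the bounded letters. It is primitive and its letters grow. Let $\Sigma$ be the
set of two-letter factors of the words $\theta^k(c_0)$, so $|\Sigma|\le d^2$.
Let $\sigma(cc')$ be the list of the first $|\theta(c)|$ two-letter factors of
$\theta(cc')$. This substitution is primitive, because $\sigma^k(cc')$
contains all two-letter factors of $\theta^k(c)$. Put $g(cc')=h_j(cy)$, where
$y$ is any gap that occurs between $c$ and $c'$; we have just seen that the
choice does not matter. Every $g(\sigma^k(cc'))$ is a factor of some
$h_m(c_0)$, hence of $u^\infty$. Proposition \ref{prim} applies with
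$N=\poly$.
\end{proof}

Together with the following lemma this proves Theorem \ref{bound}.

\begin{lemma}
If $W$ is ultimately periodic, its preperiod is at most $|h_{k_0+d}(a)|$,
where $k_0=\lceil d\log_2p\rceil$.
\end{lemma}

\begin{proof}
The images of $(\mathbb Z/p\mathbb Z)^d$ under the powers of the matrix of
$\varphi$ form a decreasing chain of subgroups, which is constant from step
$k_0$ on. So the sequences $(|h_k(b)|\bmod p)_{k\ge k_0}$, $b\in A$, have a
common period $T$.

Take a position $i$ in the block $h_k(v)$ of $W=h_k(a)h_k(v)\dots$, where
$k\ge k_0+d$. It corresponds to a walk of length $k$ from a letter of $v$. The
first $d$ steps of the walk contain a closed walk. Let it have length $q$,
correspond to $\varphi^q(c)=yc\dots$, and be followed by $m\ge k_0$ more
steps. Insert $pT$ further copies of the closed walk. We obtain a position
$i'>i$ that carries the same letter.

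Modulo $p$, the length of $h_k(a)$ and the lengths of the words to the left of
the initial part of the walk do not change, since their levels rise by a
multiple of $T$. The inserted steps add
$\sum_{e=1}^{pT}|h_{m+qe}(y)|\equiv0\pmod p$. So $i'\equiv i\pmod p$.
Repeating this, we reach the periodic part of $W$.
\end{proof}

\section{The period in the primitive case.}\label{s:prim}

Here we prove Proposition \ref{prim}. Let $\hgt$ be the absolute logarithmic
Weil height. Recall that $\hgt(\alpha^k)=|k|\hgt(\alpha)$ and
$\hgt(\alpha\beta)\le\hgt(\alpha)+\hgt(\beta)$. A nonzero algebraic integer
whose conjugates have modulus at most $H$ has height at most $\log H$. We need
a weak form of Dobrowolski's theorem.

\begin{theorem}[\cite{Do}]\label{dob}
There is a constant $c>0$ such that every nonzero algebraic number of degree
at most $e$, other than a root of unity, has height at least $c/e^2$.
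\end{theorem}

Replacing $\sigma$ by $\sigma^{N^2}$ and $N$ by $N^3$, we assume that every
$\sigma(b)$ contains all letters. Put $g_k=g\circ\sigma^k$. Let $\lambda$ be
the Perron eigenvalue of the matrix of $\sigma$, so $1<\lambda\le2^N$. Let $K$
be the least number with $|g_K(b)|\ge p$ for all $b$. Then
$p\le2^{N(K+1)}$, and we may assume $K\ge2$. Some $g_{K-1}(b)$ is shorter than
$p$, so
\begin{equation}\label{short}
|g_{K-2}(b)|<p\quad\text{for all }b\in\Sigma .
\end{equation}

Draw an arrow from $b$ to $b'$ if $bb'$ occurs in some $\sigma^k(c)$. This
graph is strongly connected. We write its walks as words over $\Sigma$; then
$\sigma$ maps walks to walks. Fix a letter $b_0$.

\begin{definition}
A {\it loop} is a nonempty word $r$ such that $rb_0$ is a walk starting at
$b_0$. It is {\it short} if $|r|\le2N$.
\end{definition}

Loops play the role of the return words in \cite{Du1}. For $k\ge K$ each
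$g_k(b)$ has a unique position modulo $p$ in $u^\infty$. If there is an arrow
from $b$ to $b'$, then $g_k(b')$ starts where $g_k(b)$ ends. Therefore
\begin{equation}\label{comm}
\begin{gathered}
\text{for each }k\ge K\text{, the images of all loops under }g_k\\
\text{are powers of one cyclic shift of }u.
\end{gathered}
\end{equation}

\begin{lemma}\label{height}
Either $K=O(N^6)$, or $\lambda$ is an integer and
$|g_{N+1}(r)|=\lambda|g_N(r)|$ for all short loops $r$.
\end{lemma}

\begin{proof}
Let $r$ be a short loop, $a_k=|g_k(r)|$, and let $\chi(T)$ be the minimal
polynomial of the linear recurrent sequence $(a_k)_{k\ge0}$. It is a monic
integer divisor of the characteristic polynomial of $\sigma$, and $\lambda$ is
a simple root of it. If $\chi=T^i(T-\lambda)$ for every short loop, the second
alternative holds. So suppose that $\chi$ has a root
$\mu\notin\{0,\lambda\}$.

For $\nu\in\{\lambda,\mu\}$ write $\chi(T)/(T-\nu)=\sum_ic_{\nu,i}T^i$ and put
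$S_\nu(k)=\sum_ic_{\nu,i}a_{k+i}$. Then $S_\nu(k)=\nu^kS_\nu(0)$, and
$S_\nu(0)\ne0$ because $\chi$ is minimal. Thus
$$\Bigl(\frac\mu\lambda\Bigr)^K=
\frac{S_\lambda(0)}{S_\mu(0)}\cdot\frac{S_\mu(K)/p}{S_\lambda(K)/p}.$$
For $i<N$ the numbers $a_{K+i}/p$ are integers by \eqref{comm}, and they are
at most $2^{O(N^2)}$ by \eqref{short}. So the four numbers on the right are
algebraic integers whose conjugates have modulus at most $2^{O(N^2)}$. Hence
$K\hgt(\mu/\lambda)=O(N^2)$. The number $\mu/\lambda$ has degree at most $N^2$
and modulus less than $1$. Theorem \ref{dob} gives $K=O(N^6)$.
\end{proof}

It remains to treat the second alternative. The argument is modelled on the
degree bounds for rational solutions of Mahler equations \cite{BC,CDDM}.

\begin{lemma}\label{mahler}
In the second alternative of Lemma \ref{height}, the images of all loops under
$g_{N^2+2N}$ commute.
\end{lemma}

\begin{proof}
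Extend all morphisms to free groups, and let $R$ be the group generated by the
loops. Let $\alpha_b$ and $\beta_b$ be shortest walks from $b_0$ to $b$ and
from $b$ to $b_0$, written without their last letters. Every loop is a product
of elements
$$\alpha_bb\alpha_{b'}^{-1}=(\alpha_bb\beta_{b'})(\alpha_{b'}\beta_{b'})^{-1},$$
one for each of its arrows. So $R$ is generated by at most $N^2+N$ short
loops.

Write $\sigma(b_0)=yb_0\dots$ and put $\psi(r)=y^{-1}\sigma(r)y$. If $r$ is a
loop, then $\psi(r)$ is a word beginning with $b_0$, and $\psi(r)b_0$ is a
factor of $\sigma(rb_0)$. So $\psi(r)$ is a loop, and $\psi(R)\subseteq R$.
Let $\ell\colon R\to\mathbb Z$ be the homomorphism equal to $|g_N(r)|$ on
loops. By assumption $\ell\circ\psi=\lambda\ell$.

Let $\mathbb K$ be the field of rational functions over $\mathbb Q$ in the
powers $T^s$, $s\in\mathbb Q$. Identify the letters of $B$ with distinct
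integers, and let a letter $\beta$ act on $\mathbb K$ by $x\mapsto Tx+\beta$.
This defines an action of the free group in which different words of $B^*$ act
differently. For $r\in R$ the element $g_N(r)$ acts as
$x\mapsto T^{\ell(r)}x+F_0(r)$. The function $F_0$ lies in the $\mathbb K$-space
$$Z=\{F\colon R\to\mathbb K\mid F(rr')=F(r)+T^{\ell(r)}F(r')\}.$$
An element of $Z$ is determined by its values on generators, so
$\dim Z\le N^2+N$. For $F\in Z$ the maps $x\mapsto T^{\ell(r)}x+F(r)$ commute
if and only if
$$F(r)(T^{\ell(r')}-1)=F(r')(T^{\ell(r)}-1)\quad\text{for all }r,r'.$$
This says that $F$ lies on the line $Z_0$ spanned by
$r\mapsto T^{\ell(r)}-1$.

Let $\tau$ be the automorphism $T^s\mapsto T^{s/\lambda}$ of $\mathbb K$, and
put $\Psi F=\tau\circ F\circ\psi$. Since $\ell\circ\psi=\lambda\ell$, this is
a $\tau$-semilinear map of $Z$ to itself that preserves $Z_0$. The sets
$Z_j=\Psi^{-j}(Z_0)$ form an increasing chain of subspaces with
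$Z_{j+1}=\Psi^{-1}(Z_j)$. Hence the chain is constant from $j=N^2+N$ on.

Now $F_0\in Z_j$ means that $g_N(\psi^j(R))$ acts commutatively. This group is
conjugate to $g_{N+j}(R)$. So $F_0\in Z_j$ if and only if the images of the
loops under $g_{N+j}$ commute. By \eqref{comm} this holds for large $j$, and
therefore for $j=N^2+N$.
\end{proof}

Commuting words are powers of one word $u'$, and a short loop shows that
$|u'|\le2^{O(N^3)}$. The words $\sigma^k(b_0)$ contain arbitrarily long loops,
so all powers of $u'$ are factors of $u^\infty$. Thus $p\le|u'|$, and
Proposition \ref{prim} is proved.

\section{Certificates of non-periodicity.}\label{s:conp}

Let $P$ be the number from Proposition \ref{cand}. A {\it mismatch} is a pair
of positions at distance $P$ that carry different letters. The word $W$ is
ultimately periodic if and only if it has finitely many mismatches. This
condition is known to be decidable \cite{HHKR}. We need a short witness when
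it fails.

\begin{definition}
For $b\in A$, let $K_b$ be the set of all $k\ge0$ with the following property:
for some factorization $\varphi(b)=w'w''$, the word $h_k(w')h_k(w'')$ has a
mismatch with one position in each of the two parts.
\end{definition}

\begin{lemma}\label{crit}
The word $W$ is not ultimately periodic if and only if one of the following
holds:
\begin{enumerate}
\item $h(b)$ has a mismatch for some recurrent $b$;
\item $K_b$ is nonempty for some recurrent $b$;
\item $K_b$ is infinite for some $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equalities $W=h_k(X)$ give nested partitions of $W$ into blocks. At level
$k$ there is one block $h_k(b)$ for each occurrence of $b$ in $X$. Assign each
mismatch to the block of least level that contains it. A block receives
finitely many mismatches, and a block $h_{k+1}(b)$ receives at least one
exactly when $k\in K_b$. The three conditions list the ways in which
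infinitely many blocks can receive one.
\end{proof}

\begin{lemma}\label{nfa}
Put $S=d^2(P+1)^d$. The set $K_b$ is nonempty if and only if it meets $[0,S)$.
It is infinite if and only if it meets $[S,2S)$.
\end{lemma}

\begin{proof}
It is enough to accept $K_b$ by a nondeterministic automaton with $S$ states
over a one-letter alphabet. The automaton follows a word $cwc'$ whose end
letters are the ancestors of the two positions. It stores $c$, $c'$ and the
number of occurrences of each letter in $w$, truncated at $P$. It starts from
any factor $cwc'$ of $\varphi(b)$. A step replaces $cwc'$ by the factor of
$\varphi(cwc')$ that runs from a chosen letter of $\varphi(c)$ to a chosen
letter of $\varphi(c')$. It accepts if $h(cwc')$ has a mismatch with one
position in $h(c)$ and the other in $h(c')$. Truncation commutes with addition
and multiplication, so the stored data determine the steps and acceptance.
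\end{proof}

When $h$ is the identity, the next lemma follows from a deterministic
algorithm of Shallit and Swart \cite{SS}.

\begin{lemma}\label{letter}
Given any morphisms $\varphi,h$, a word $w$, a letter $\beta$, and integers
$i,k$ in binary, the statement ``the $i$-th letter of $h_k(w)$ is $\beta$'' is
in NP. The same holds when letters are counted from the right.
\end{lemma}

\begin{proof}
The $i$-th letter is given by a walk of length $k$ from a letter of $w$,
together with a position in the $h$-image of its end. Call a step from $b$
{\it standard} if $b$ lies in a component and the step goes to the leftmost
letter of $\varphi(b)$ in that component.

At most $d$ steps of the walk do not lie inside a component. Consider a
non-standard step inside a component, arriving at $c'$ with $m$ steps left.
The component is then branching. The standard step leads to a letter $c$ of
the same cyclic class, standing to the left of $c'$. We have
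$h_m(c')\ne\eps$ and $|h_m(c)|<i$. Lemma \ref{growth} gives
$m<3d^3\lceil\log_22i\rceil$. So the walk is described by polynomially many
single steps and runs of standard steps, with the lengths of the runs in
binary. This description is the certificate.

To check it, follow the unit vector $e$ of the current letter and the vector
$x$ that counts the letters to its left. A standard step acts by
$(x,e)\mapsto(Mx+M'e,M''e)$ with fixed nonnegative matrices, where $M$ is the
matrix of $\varphi$. A run is a power of this linear map. We compute it by
repeated squaring, truncating all entries at $i$. This suffices to check that
the position reached is the $i$-th.
\end{proof}

\begin{corollary}\label{conp}
The HD0L ultimate periodicity problem is in coNP.
\end{corollary}

\begin{proof}
Condition 1 of Lemma \ref{crit} is checked directly. For conditions 2 and 3,
guess $b$, a number $k$ in the range given by Lemma \ref{nfa}, a factorization
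$\varphi(b)=w'w''$, and $i\le P$. By Lemma \ref{letter}, certify that the
$i$-th letter from the right of $h_k(w')$ differs from the $(P+1-i)$-th letter
of $h_k(w'')$.
\end{proof}

\section{Patterns and hardness.}\label{s:hard}

Let $t_1,\dots,t_s$ be Boolean variables. A {\it literal} $\ell$ is a variable
or its negation, and $\bar\ell$ is the opposite literal.

\begin{definition}
A {\it pattern} is a word in the symbols $0$, $1$, $[\ell]$ and
$\langle\ell\rangle$, where $\ell$ runs over the literals. Given a truth
assignment and an integer $r$, the morphism $\val_r$ fixes $0$ and $1$ and
acts by
$$
[\ell]\mapsto\begin{cases}1,&\ell\text{ true},\\0,&\ell\text{ false},\end{cases}
\qquad
\langle\ell\rangle\mapsto
\begin{cases}0^r,&\ell\text{ true},\\0,&\ell\text{ false}.\end{cases}
$$
\end{definition}

Each symbol depends on at most one variable. Nevertheless a pattern can
compute the conjunction of all of them.

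\begin{proposition}\label{and}
In time polynomial in $s$ one can build SLPs for a pattern $G_s$ and for two
different words $z_s,z'_s\in\{0,1\}^*$ of equal length, such that
$\val_{s+4}(G_s)=z'_s$ if $t_1,\dots,t_s$ are all true, and
$\val_{s+4}(G_s)=z_s$ otherwise.
\end{proposition}

\begin{proof}
Start with $G_0=z'_0=1$ and $z_0=0$. Suppose $G_s$ is built, and put $r=s+4$,
$m=|z_s|$, $y=t_{s+1}$.

{\bf Adding a variable.} Allow for a moment symbols $[\ell\wedge\ell']$, with
value $1$ if both literals are true and $0$ otherwise. Obtain $G'$ from $G_s$
by replacing $1$ with $[y\wedge y]$ and each $[\ell]$ with $[y\wedge\ell]$.
Obtain $G''$ from $z_s$ by replacing $1$ with $[\bar y\wedge\bar y]$. Put
$$H=\langle y\rangle^m\,G'\,0^{(r-2)m}\,G''\,\langle\bar y\rangle^m .$$
If $y$ is true, then $G''$ has value $0^m$, and
$\val_r(H)=0^{rm}\val_r(G_s)\,0^{rm}$. If $y$ is false, then $G'$ has value
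$0^m$, and $\val_r(H)=0^{rm}z_s0^{rm}$.

{\bf Removing the new symbols.} Define a morphism $\eta$ by
$$\eta(0)=0^{2r+2}\,1\,0^{(r-3)(r+1)},\qquad
\eta(1)=0^{r+2}\,1\,0^{r^2-r-3}.$$
These words are different and have length $r^2$. For each symbol $x$ of $H$ we
give a pattern $E(x)$ such that, under every assignment,
\begin{equation}\label{sim}
\val_{r+1}(E(x))=\eta(\val_r(x)).
\end{equation}
Put $E(0)=\eta(0)$. With
$Q(x)=\langle\ell\rangle^2\,x\,\langle\ell\rangle^{r-3}$, put
$$E(\langle\ell\rangle)=Q([\ell])^2\,Q(1)\,Q([\ell])^{r-3}.$$
If $\ell$ is true, each of the $r$ factors has value $\eta(0)$. If $\ell$ is
false, each has length $r$, and the only $1$ is preceded by $2r+2$ zeros, so
the whole value is $\eta(0)$. Finally put
$$E([\ell\wedge\ell'])=
\langle\ell\rangle\,\langle\bar\ell'\rangle\,[\ell]\,\langle\ell'\rangle\,
0^{r-2}\,[\bar\ell]\,\langle\bar\ell\rangle\;0^{(r-4)(r+1)} .$$
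Without the last block of zeros, its value is
$$
\begin{array}{ll}
0^{r+2}\,1\,0^{2r+1}&\text{if $\ell$ and $\ell'$ are true},\\
0^{2r+2}\,1\,0^{r+1}&\text{if $\ell$ is true and $\ell'$ is false},\\
0^{2r+2}\,1\,0^{r+1}&\text{if $\ell$ is false}.
\end{array}
$$
In the last line the $1$ comes from $[\bar\ell]$, and the number of zeros
before it is $1+(r+2)+1+(r-2)$. This proves \eqref{sim}. So we may take
$$G_{s+1}=E(H),\qquad z_{s+1}=\eta(0^{rm}z_s0^{rm}),\qquad
z'_{s+1}=\eta(0^{rm}z'_s0^{rm}).$$

{\bf Size.} We have $|z_{s+1}|=r^2(2r+1)m$, so $\log m=O(s\log s)$. The powers
above therefore have SLPs of size polynomial in $s$. Applying a morphism to an
SLP adds a number of rules linear in the size of the morphism. Hence $z_s$ and
$z'_s$ have SLPs of polynomial size. The pattern $H$ uses $G_s$ only once, so
each step adds polynomially many rules to the SLP of $G_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
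By Corollary \ref{conp}, only hardness remains. Take a 3-CNF formula with $s$
clauses. As in Stockmeyer and Meyer \cite{SM}, we encode assignments by
residues: an integer $k$ makes the $i$-th variable true if the $i$-th prime
divides $k$. Every assignment arises from infinitely many $k$. The truth value
$t_j(k)$ of the $j$-th clause has a period $q_j$ in $k$ that is a product of
at most three of these primes. So $q_j$ is polynomially bounded. Put
$G=G_s$, $z=z_s$, $z'=z'_s$, $m=|z|$, and let $G(k)$ be $\val_{s+4}(G)$ under
the assignment $t(k)$.

The system has letters $0,1,\#$, fixed by $\varphi$, with $h(0)=0$ and
$h(1)=1$. For each pattern symbol $x$ that involves $t_j$ it has letters
$(x,i)$, $i\in\mathbb Z/q_j\mathbb Z$. We put $\varphi(x,i)=(x,i+1)$, and
$h(x,i)$ is $\val_{s+4}(x)$ under $t(i)$. Identifying $x$ with $(x,0)$, we get
$h_k(G)=G(k)$.

An SLP for a nonempty word $U$ in these letters can be turned into
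polynomially many {\it auxiliary} letters. Take a copy of each nonterminal for
each depth, and delay the short branches by one-letter rules. We obtain a
letter $\zeta$ and a depth $\Delta\ge1$ such that $\varphi^\Delta(\zeta)=U$
and $\varphi^i(\zeta)$ consists of auxiliary letters for $i<\Delta$. No letter
is erased. Let $h$ send all auxiliary letters to $0$.

Do this for $U=z\#^m$. Put $h(\#)=0^{3\Delta}$ and $J=3\Delta m$. Add a letter
$c$ with $\varphi(c)=c\zeta$ and $h(c)=0$. For $k\ge\Delta$ we have
$$h_k(c)=0^L(z0^J)^{k-\Delta},\qquad
L=1+\sum_{i<\Delta}|\varphi^i(\zeta)|\le1+2m\Delta\le J .$$
Do the same for $U=G\,0^{J-L}$, obtaining a letter $\xi$ and a depth
$\Delta'$. Finally put $\varphi(a)=a\xi c$ and $h(a)=0$. Then
$W=0\prod_{k\ge0}h_k(\xi c)$, and for large $k$
$$h_k(\xi c)=G(k-\Delta')\,0^J\,(z0^J)^{k-\Delta}.$$
If the formula is unsatisfiable, $W$ ends with $(z0^J)^\infty$. Suppose it is
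satisfiable. All powers of $z0^J$ occur in $W$, so a period of $W$ would
divide $m+J$. But $z'0^Jz$ occurs infinitely often. Hence $W$ is not
ultimately periodic. Both morphisms are non-erasing, which settles case 1.

For case 2, replace each letter $b$ by a word $\iota(b)=b_1\dots b_{|h(b)|}$
of new letters. Let the substitution send $b_1$ to $\iota(\varphi(b))$ and the
other $b_i$ to $\eps$. Let the coding send $b_i$ to the $i$-th letter of
$h(b)$. The word $W$ does not change.
\end{proof}

An {\it abstract numeration system} is an infinite regular language $L$ over
an ordered alphabet. It represents an integer $i$ by the $i$-th word of $L$,
the words being ordered by length and then lexicographically.

\begin{corollary}
Given deterministic automata for such a language $L$ and for $L'\subseteq L$,
it is coNP-complete to decide whether $L'$ represents an ultimately periodic
set of integers.
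\end{corollary}

\begin{proof}
We check that the known translation (see \cite{HR}) is polynomial. Given the
automata, take the states of their product as letters, and let $\varphi(b)$
list the successors of $b$ in order. Add $\varphi(a)=ab_0$ and $h(a)=\eps$,
where $b_0$ is the initial state. Let $h(b)$ be $1$ if $b$ accepts for $L'$,
$0$ if it accepts only for $L$, and $\eps$ otherwise. Then $W$ is the
characteristic word of the set.

Conversely, take a system from case 2 of Theorem \ref{main}. Use its letters
as states, with an initial state $b_0$ whose image is $v$. The digit $i$ leads
from a state to the $i$-th letter of its image, if there is one. All states
accept for $L$, and those with $h(b)=1$ accept for $L'$. The characteristic
word is $W$, up to its first letter.
\end{proof}

\begin{remark}
Regard the $4s+2$ pattern symbols as unknowns. From the equation $G_s=z_s$
form $2^s$ equations by exchanging $t_j$ and $\bar t_j$ for any set of indices
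$j$. For each of them, some assignment violates it and satisfies all the
others. So there are independent systems of word equations whose size is
exponential in the number of unknowns. The systems constructed in \cite{KP}
have polynomial size.
\end{remark}

\section{A polynomial algorithm for convergent lengths.}\label{s:fast}

In this section $|h_k(b)|$ has a limit for every letter $b$. If $b$ is
growing, the limit is infinite, because every letter reaches a visible one.

\begin{lemma}\label{column}
Let $y$ be bounded. For $k\ge2d$ the length of $h_k(y)$ is a constant
$\|y\|$, which is positive unless $y$ is mortal. For each $i\le\|y\|$ the
$i$-th letter of $h_k(y)$, $k\ge2d$, has a period at most $d$ as a function
of $k$.
\end{lemma}

\begin{proof}
The word $h_k(y)$ is the product of the words $h_{k-d}(c)$ over the letters
$c$ of $\varphi^d(y)$. By Lemma \ref{bounded} each factor has a period at most
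$d$ in $k$. Its length converges, so it is constant.
\end{proof}

\begin{lemma}\label{tails}
There is $\kappa=\poly$ with the following property. Suppose that $W$ is
ultimately periodic and that tails exist, and let $\Lambda$ be the maximum of
$\|y\|$ over all tails. Then $p\le2d\Lambda$, and $p\le\kappa\|y\|$ for every
tail $y$.
\end{lemma}

\begin{proof}
Take a tail $y$ with $\|y\|=\Lambda$, say $\varphi^q(c)=\dots cy$. Since $c$
is recurrent, $X$ has a factor $cxc'$, not at its beginning, with $x$ bounded
and $c'$ growing. After applying $\varphi^{qd}$ we may assume that $c'$ lies
on a cycle of $\first$, say $\varphi^{q'}(c')=y'c'\dots$ Here
$0\le\|y'\|\le\Lambda$.

For large $k$ the word $h_k(cxc')$ is a factor of $u^\infty$, and $h_k(c)$ and
$h_k(c')$ are longer than $p$. Let $\beta_k$ be the position modulo $p$ at
which $h_k(c)$ ends, and $\alpha_k$ the one at which $h_k(c')$ starts. Then
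$\alpha_k-\beta_k$ is constant, while
$$\beta_{k+q}=\beta_k+\|y\|,\qquad\alpha_{k+q'}=\alpha_k-\|y'\| .$$
So $p$ divides $q'\|y\|+q\|y'\|$, and $p\le2d\Lambda$.

It follows that $h_{2d+2dq}(c)$ contains a cyclic shift $\tilde u$ of $u$.
Hence $\tilde u$ has an SLP with $\gamma=\poly$ binary rules. As in \cite{Ry},
prune its derivation tree at every nonterminal that has already occurred
further left. This cuts $\tilde u$ into at most $\gamma+1$ pieces, each of
which is a letter or occurs twice in $\tilde u$.

Now let $y$ be any tail, with cycle length $q$. The word $u^\infty$ contains
arbitrarily long products of the words $h_{2d+qm}(y)$ with consecutive $m$. By
Lemma \ref{column}, the letters of $u^\infty$ along any arithmetic progression
of difference $\|y\|$ have a period at most $d$. Two sequences with periods at
most $d$ coincide if they agree in $2d$ consecutive terms. So a factor of
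length $2d\|y\|$ determines its position modulo $p$, and it cannot occur twice
in $\tilde u$. Thus $p\le2d(\gamma+1)\|y\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
If there are no tails, take $P$ from Proposition \ref{cand}. Otherwise take a
tail with $\|y\|=\Lambda$, at a letter $c$ and with cycle length $q$, and let
$P$ be the least period of $h_{2d+4dq}(c)$. This word has length at least
$4d\Lambda$. In both cases $P=p$ if $W$ is ultimately periodic, so Lemma
\ref{crit} holds for this $P$. If $P>\kappa\|y\|$ for some tail $y$, we answer
``no''. Assume this does not happen.

There is $k_1=\poly$ such that $|h_k(b)|\ge P$ for all growing $b$ and all
$k\ge k_1$. Indeed, $b$ reaches a terminal component in fewer than $d$ steps.
If it is branching, Lemma \ref{growth} applies to every residue. If it is
simple, then $\kappa$ repetitions of its tail suffice.

Put $k_2=k_1+(\kappa+3)d$. We claim that, for any word $w$ and for $k\ge k_2$,
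the number $\min(P,|h_k(w)|)$ is constant and each of the first $P$ letters of
$h_k(w)$ has a period at most $d$ in $k$. For bounded $w$ this is Lemma
\ref{column}. Otherwise $\varphi^d(w)=xc\dots$ and $\varphi^q(c)=yc\dots$,
where $x,y$ are bounded and $c$ lies on a cycle of $\first$ of length $q$. If
$y$ is a tail, then $\varphi^{d+\kappa q}(w)$ begins with a bounded word $x'$
with $\|x'\|\ge P$, and Lemma \ref{column} applies to $x'$. If $y$ is mortal,
then $h_{m+q}(c)$ begins with $h_m(c)$ for $m\ge d$. So the first $P$ letters
of $h_m(c)$ have period $q$ for $m\ge k_1+d$, and Lemma \ref{column} applies
to $x$. The claim follows, and so does its mirror image for the last $P$
letters.

Consequently each comparison of two letters in the definition of $K_b$ has a
period at most $d^2$ for $k\ge k_2$. So $K_b$ is nonempty if and only if it
meets $[0,k_2+d^2)$, and infinite if and only if it meets $[k_2,k_2+d^2)$. For
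such $k$ all the words involved have SLPs of polynomial size. To test whether
$k\in K_b$, join the last $P$ letters of $h_k(w')$ to the first $P$ letters of
$h_k(w'')$, taking a whole word if it is shorter, and check whether the result
has period $P$. This is one equality test. Lemma \ref{crit} now gives the
answer.
\end{proof}

\section{Arbitrary initial words.}\label{s:gen}

Durand \cite{Du2} proved decidability for the following form of the problem.

\begin{theorem}
Given any morphisms $\varphi,h$ and a word $w$, it is coNP-complete to decide
whether the words $h_k(w)$ converge to an infinite ultimately periodic word.
\end{theorem}

\begin{proof}
Hardness follows from Theorem \ref{main}. Include $|w|$ in the size $n$. For a
residue $\rho$ modulo $D$, call a letter $b$ {\it $\rho$-large} if some walk
from $b$ to a visible letter has length congruent to $\rho$ and meets a
branching component or two different components. We need three facts.

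(a) {\it The set of $\rho$ for which $b$ is $\rho$-large is a union of residue
classes with moduli at most $d$, computable in polynomial time.} Indeed, such
a walk can be lengthened by going round a simple cycle through one of its
letters. If the cycle has length $q$, the possible lengths modulo $q$ are
found by a graph search.

(b) {\it If $b$ is $\rho$-large, then $|h_k(b)|\ge k/D-\poly$ for
$k\equiv\rho$.} There is a suitable walk of length at most $3dD$. Either apply
Lemma \ref{growth}, or distribute the missing multiples of $D$ between the two
components.

(c) {\it Otherwise $h_k(b)$ is the same for all $k\ge2d$ with $k\equiv\rho$,
and has length at most $n^{3d+1}$.} Let $c$ be a letter of $\varphi^d(b)$ with
$h_{k-d}(c)\ne\eps$ for one such $k$. The corresponding walk has at least $d$
steps on each side of $c$, so $c$ lies in the only component it meets. This
component is simple, say of length $q$, and $\varphi^q(c)=ycy'$. We have
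$h_m(yy')=\eps$ for all $m\ge d$ with $m\equiv\rho-d\pmod q$, or else $b$
would be $\rho$-large. So $h_m(c)$ is the same for all these $m$.

Fix $\rho$. If $w$ has no $\rho$-large letter, the answer is ``no''. Otherwise
start at the leftmost one and always step to the leftmost large letter of the
image, lowering the residue by one each time. Such a letter exists by (b) and
(c). Any step inside a component keeps the letter large, since one can walk
back in $D-1$ steps. So inside a component the walk makes standard steps, in
the sense of Lemma \ref{letter}, until a large letter appears further left.
The standard steps enter a cycle of length at most $d$ within $d$ steps. By
(a), the walk leaves the component within $d+d^2$ steps or never.

Thus in polynomial time we find $t=\poly$, $q\le d$ and factorizations
$$\varphi^t(w)=xc\dots,\qquad\varphi^q(c)=ycy'$$
such that $c$ is $(\rho-t)$-large, no letter of $x$ is, and no letter of $y$
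is large for any residue congruent to $\rho-t$ modulo $q$. Let $k\ge2d$ run
over the class of $\rho-t$ modulo $D$. By (c), the words $x_\rho=h_k(x)$ and
$Y=h_{k+D-q}(y)\cdots h_{k+q}(y)h_k(y)$ do not depend on $k$. Their lengths
are at most $2^{\poly}$ and are computed by truncated matrix powers. The word
$h_{k+D}(c)$ begins with $Yh_k(c)$. So $h_k(c)$ converges to an infinite word
$V_\rho$, and the $i$-th letter has settled once $k\ge D(i+\poly)$.

If $Y\ne\eps$, then $V_\rho=Y^\infty$. If $Y=\eps$, then
$$V_\rho=h_j(c)\,h_j(y')\,h_{j+q}(y')\,h_{j+2q}(y')\dots,$$
where $2d\le j<2d+q$ and $j\equiv\rho-t\pmod q$. The part after $h_j(c)$ is
generated by a system of polynomial size. To build it, attach to each letter a
counter modulo $q$ that advances with each application of $\varphi$, and keep
the $h$-image only when the counter is $0$. Produce $\varphi^j(y')$, with
counters $0$, by invisible auxiliary letters as in Section \ref{s:hard}.

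The answer is ``yes'' if and only if the limits $x_\rho V_\rho$ exist for all
$\rho$, are ultimately periodic, and coincide. A negative answer therefore has
a certificate of one of three kinds:
\begin{enumerate}
\item a residue $\rho$ for which $w$ has no $\rho$-large letter;
\item a residue $\rho$ and a certificate, from Corollary \ref{conp}, that
$V_\rho$ is not ultimately periodic;
\item two residues and a position at which their limits differ, checked by
Lemma \ref{letter}.
\end{enumerate}
If there is no certificate of the first two kinds, then by Theorem \ref{bound}
all the limits have period and preperiod at most $2^{\poly}$. So the position
in the third kind can be taken at most $2^{\poly}$.
\end{proof}

\end{document}
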